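\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{\large A Short Proof of Kato's Inequality\\
for Magnetic Relativistic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the distributional Kato inequality of Hiroshima,
Ichinose and L\H{o}rinczi for the operator $\sqrt{(-i\nabla-A(x))^2+m^2}$,
with any $L^2_{\loc}$ vector potential $A$ and any mass $m\geq0$. It applies
a resolvent to the test function and needs no regularity of the solution.
\end{abstract}

\section{Introduction}

Let $d\geq1$, $m\geq0$ and $A\in L^2_{\loc}(\R^d;\R^d)$. This note concerns
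the nonnegative selfadjoint square root
\begin{equation}
 H_{A,m}:=\sqrt{(-i\nabla-A(x))^2+m^2}
\end{equation}
in $L^2(\R^d)$, where the operator under the root is defined by its quadratic
form. For a function $u$, put $\sgn u:=\overline u/|u|$ where $u\neq0$, and
$\sgn u:=0$ elsewhere. Our purpose is to give a simple proof of the following
result of Hiroshima, Ichinose and L\H{o}rinczi \cite[Theorem 1.1]{HILo17}.

\begin{thm}[Kato's inequality]\label{thm:kato}
Suppose that $u\in L^2(\R^d)$ and $H_{A,m}u\in L^1_{\loc}(\R^d)$. Then, in the
sense of distributions,
\begin{equation}\label{eq:kato}
 \re[(\sgn u)H_{A,m}u]\geq H_{0,m}|u|,
\end{equation}
or equivalently,
\begin{equation}\label{eq:kato2}
 \re[(\sgn u)(H_{A,m}-m)u]\geq (H_{0,m}-m)|u|.
\end{equation}
\end{thm}

Write $(g,h):=\int\overline g\,h\,dx$. As in \cite{HILo17}, the hypothesis
means that there is an $f\in L^1_{\loc}(\R^d)$, denoted by $H_{A,m}u$, such that
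\begin{equation}\label{eq:weak}
 (H_{A,m}v,u)=\int\overline v\,f\,dx
 \qquad\text{for all } v\in C_0^\infty(\R^d),
\end{equation}
and \eqref{eq:kato} means that
\begin{equation}\label{eq:goal}
 \re\int\varphi\,(\sgn u)f\,dx\geq(H_{0,m}\varphi,|u|)
 \qquad\text{for all } 0\leq\varphi\in C_0^\infty(\R^d).
\end{equation}
The other two theorems of \cite{HILo17} take only a few more lines, so we
include them.

\begin{thm}[Diamagnetic inequality]\label{thm:dia}
For all $g,h\in L^2(\R^d)$ and $t>0$,
\[
 |(h,e^{-t(H_{A,m}-m)}g)|\leq(|h|,e^{-t(H_{0,m}-m)}|g|).
\]
\end{thm}

\begin{thm}\label{thm:esa}
If $0\leq V\in L^2_{\loc}(\R^d)$, then the closure of $H_{A,m}+V$ on
$C_0^\infty(\R^d)$ is selfadjoint and bounded below by $m$.
\end{thm}

Inequalities of this type originate with Kato \cite{K72}. For the Weyl
quantization of $\sqrt{(\xi-A(x))^2+m^2}$ they were obtained in \cite{I89} and
\cite{ITs92}. Theorem \ref{thm:dia} predates \cite{HILo17}; see
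\cite{FLSei08} and \cite{HILo12}. By the work of Simon \cite{Si77},
\cite{Si79b} and of Hess, Schrader and Uhlenbrock \cite{HeScUh77}, such a
domination of semigroups gives \eqref{eq:kato} when $u$ is in the domain of
$H_{A,m}$. The difficulty of Theorem \ref{thm:kato}, which Ichinose had stated
as an expected result in \cite{I13}, is that $u$ need not be in that domain.

The only earlier proof known to us is the one in \cite{HILo17}. It mollifies
$u$, and controls the result by local $L^1$ estimates comparing
$(H_{A,m})^\alpha$ with $(H_{0,m})^\alpha$. These estimates are obtained for
$\alpha<1$ and $m>0$. After the mollification and a smoothing of $|u|$ have been
removed, further estimates are therefore needed to let $\alpha\uparrow1$ and
then $m\downarrow0$.

We leave $u$ unchanged and apply the resolvent
$R_s=(1+s^2(H_{A,m})^2)^{-1}$ to the bounded function
$w=\varphi\,\overline{\sgn u}$. The part of $R_sw$ near $\supp w$ is uniformly
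bounded, so it can be paired with $f$. The remaining part tends to zero in the
graph norm of $H_{A,m}$. This is easy to check because $\|H_{A,m}v\|_{L^2}^2$
is a \emph{local} quadratic form in $v$, although $H_{A,m}$ is nonlocal. An
average over $s$ then gives \eqref{eq:goal}, for all $m\geq0$ at once. No other
fractional powers, L\'evy measures or commutator estimates for nonlocal
operators are involved. Apart from textbook analysis, the only input is the
nonrelativistic diamagnetic inequality \eqref{eq:simon}, which \cite{HILo17}
also takes as known.

The individual tools are classical. Cutting off and mollifying bounded elements
of the form domain is the method of Simon \cite{Si79a} and of Leinfelder and
Simader \cite{LeSm81}. Lemma \ref{lem:tail} is a Caccioppoli-type estimate,
based on the identity behind the IMS localization formula
\cite[Section 3.1]{CFKiSi87}. The average is a case of Kato's resolvent formula
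\cite{K60}. The difference quotient \eqref{eq:quot} is the resolvent form of the
argument for the abstract Kato inequality cited above, which \cite{HILo17}
applies to smooth $u$. The contribution of this note is Lemma \ref{lem:limit},
which makes that argument work for all weak solutions.

Section 2 contains the two lemmas, and Section 3 the proofs of the theorems.
Section 4 records some extensions.

\section{Technical Lemmas}

We abbreviate $H:=H_{A,m}$, $H_0:=H_{0,m}$ and $\Pi:=-i\nabla-A$, and write
$\|\cdot\|$ for the $L^2$ norm. Since $H^2$ is defined by its form, $H$ has domain
\[
 D[H]=\{v\in L^2(\R^d);\ \Pi v\in[L^2(\R^d)]^d\}\supset C_0^\infty(\R^d),
\]
with $\Pi v$ understood as a distribution, and
\begin{equation}\label{eq:form}
 (Hv_1,Hv_2)=(\Pi v_1,\Pi v_2)+m^2(v_1,v_2),\qquad v_1,v_2\in D[H].
\end{equation}
If $\eta$ is smooth and $\eta$, $\nabla\eta$ are bounded, then
$\Pi(\eta v)=\eta\Pi v-i(\nabla\eta)v$, so multiplication by $\eta$ preserves
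$D[H]$.

\subsection{Inequalities for the nonrelativistic resolvent}

The nonrelativistic diamagnetic inequality \cite[Theorem 2.3]{Si79a} states
that, for $A\in L^2_{\loc}(\R^d;\R^d)$, $g\in L^2(\R^d)$ and $\tau>0$,
\begin{equation}\label{eq:simon}
 |e^{-\tau(-i\nabla-A)^2}g|\leq e^{\tau\Delta}|g|\quad\text{a.e.}
\end{equation}
For $s>0$ put
\[
 R_s:=(1+s^2H^2)^{-1}=\int_0^\infty e^{-\tau}e^{-\tau s^2H^2}\,d\tau,
 \qquad R_s^0:=(1+s^2H_0^2)^{-1}.
\]
Integrating \eqref{eq:simon}, and using that the heat kernel is positive with
integral one, we get
\begin{equation}\label{eq:dom}
 |R_sg|\leq R_s^0|g|\quad(g\in L^2),\qquad
 \|R_sg\|_{L^\infty}\leq\|g\|_{L^\infty}\quad(g\in L^2\cap L^\infty).
\end{equation}
By the spectral theorem, for $g\in L^2$,
\begin{equation}\label{eq:strong}
 \|R_sg-g\|\leq\|g\|,\qquad \lim_{s\downarrow0}\|R_sg-g\|=0.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $w\in L^2(\R^d)$ have compact support, and let $\chi\in C_0^\infty(\R^d)$
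be real and equal to $1$ near $\supp w$. Then, for all $s>0$,
\[
 \|H(1-\chi)R_sw\|\leq\|\nabla\chi\|_{L^\infty}\|R_sw-w\|.
\]
\end{lemma}

\begin{proof}
Put $\eta:=1-\chi$, $v:=R_sw$, $p:=\Pi(\eta v)$ and $q:=-i(\nabla\eta)v$. The
product rule gives $\Pi(\eta^2v)=\eta(p+q)$ and $\eta\Pi v=p-q$. Hence, by
\eqref{eq:form},
\[
 \re(\eta^2v,H^2v)=\re(p+q,p-q)+m^2\|\eta v\|^2=\|H(\eta v)\|^2-\|q\|^2.
\]
Since $H^2v=s^{-2}(w-v)$ and $\eta w=0$, the left side equals
$-s^{-2}\|\eta v\|^2\leq0$. Thus $\|H(\eta v)\|\leq\|q\|$. Finally
$q=i(\nabla\chi)(v-w)$, because $\nabla\chi=0$ on $\supp w$.
\end{proof}

\subsection{Testing the equation with bounded functions}

\begin{lemma}\label{lem:limit}
Let $u\in L^2(\R^d)$ and $f\in L^1_{\loc}(\R^d)$ satisfy \eqref{eq:weak}, and
let $w\in L^\infty(\R^d)$ have compact support. Then $F(s):=(HR_sw,u)$ is
bounded on $(0,\infty)$, and
\[
 \lim_{s\downarrow0}F(s)=\int\overline w\,f\,dx .
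\]
\end{lemma}

\begin{proof}
First, \eqref{eq:weak} holds for every bounded $v\in D[H]$ of compact support.
Indeed, for such $v$ we have $Av\in L^2$, and so $\nabla v=i(\Pi v+Av)\in L^2$.
The standard mollifications $v^\delta\in C_0^\infty$, $0<\delta\leq1$, are
uniformly bounded and supported in a fixed compact set. As $\delta\downarrow0$,
they converge to $v$ a.e.\ and in the Sobolev space $W^{1,2}$. Dominated
convergence gives $Av^\delta\to Av$ in $L^2$ and
$\int\overline{v^\delta}f\,dx\to\int\overline vf\,dx$. By \eqref{eq:form},
$Hv^\delta\to Hv$ in $L^2$, so \eqref{eq:weak} passes from $v^\delta$ to $v$.

Now take $\chi$ as in Lemma \ref{lem:tail}. The function $v=\chi R_sw$ is in
$D[H]$, has compact support, and is bounded by \eqref{eq:dom}. Therefore
\[
 F(s)=\int\overline{R_sw}\;\chi f\,dx+(H(1-\chi)R_sw,u).
\]
By Lemma \ref{lem:tail} and \eqref{eq:strong}, the second term is bounded and
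tends to $0$ as $s\downarrow0$. In the first term, \eqref{eq:dom} shows that the
integrand is dominated by $\|w\|_{L^\infty}|\chi f|\in L^1$, so this term is
bounded too. By \eqref{eq:strong}, every sequence $s_n\downarrow0$ has a
subsequence along which $R_{s_n}w\to w$ a.e. Hence the first term tends to
$\int\overline w\chi f\,dx=\int\overline wf\,dx$ by dominated convergence.
\end{proof}

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm:kato}}

Let $\mu$ be the probability measure $\frac2\pi(1+s^2)^{-1}ds$ on $(0,\infty)$.
Partial fractions give
\begin{equation}\label{eq:scalar}
 \frac1{1+a}=\int_0^\infty\frac{d\mu(s)}{1+s^2a^2},\qquad a\geq0.
\end{equation}
For $t>0$ put $J_t:=(1+tH)^{-1}$ and $J_t^0:=(1+tH_0)^{-1}$. The spectral
theorem and \eqref{eq:scalar} yield, for $g,h\in L^2$ and $k=0,1$,
\begin{equation}\label{eq:average}
 (H^kJ_tg,h)=\int_0^\infty(H^kR_{ts}g,h)\,d\mu(s),
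\end{equation}
and likewise for $H_0$. Fubini's theorem applies here because, for
$\lambda\geq0$, the function $\lambda^k/(1+t^2s^2\lambda^2)$ is nonnegative and
has $\mu$-integral $\lambda^k/(1+t\lambda)\leq t^{-k}$. The case $k=0$ and
\eqref{eq:dom} show that
\begin{equation}\label{eq:domJ}
 |J_tg|\leq J_t^0|g|,\qquad g\in L^2.
\end{equation}

Given $0\leq\varphi\in C_0^\infty(\R^d)$, put
$w:=\varphi\,\overline{\sgn u}$. Then $(w,u)=(\varphi,|u|)$ and
$|w|\leq\varphi$. From $tHJ_t=1-J_t$ and \eqref{eq:domJ} we obtain
\begin{equation}\label{eq:quot}
\begin{split}
 \re(HJ_tw,u)&=\frac{(w,u)-\re(w,J_tu)}{t}\\
 &\geq\frac{(\varphi,|u|)-(\varphi,J_t^0|u|)}{t}=(H_0\varphi,J_t^0|u|).
\end{split}
\end{equation}
Let $t\downarrow0$. The right side tends to $(H_0\varphi,|u|)$, since
$J_t^0\to1$ strongly. For the left side, \eqref{eq:average} with $k=1$,
Lemma \ref{lem:limit} and bounded convergence give
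\[
 (HJ_tw,u)=\int_0^\infty F(ts)\,d\mu(s)\ \longrightarrow\
 \int\overline w\,f\,dx=\int\varphi\,(\sgn u)f\,dx.
\]
This proves \eqref{eq:goal}, that is, \eqref{eq:kato}. Subtracting $m|u|$ from
both sides gives \eqref{eq:kato2}. \qed

\subsection{Proof of Theorem \ref{thm:dia}}

By \eqref{eq:domJ}, $J_t^0$ preserves positivity, and iteration gives
$|(J_{t/n})^ng|\leq(J^0_{t/n})^n|g|$. Letting $n\to\infty$, we get
$|e^{-tH}g|\leq e^{-tH_0}|g|$. Multiply by $e^{tm}|h|$ and integrate. \qed

\subsection{Proof of Theorem \ref{thm:esa}}

We follow Kato's argument \cite{K72}. On $C_0^\infty$ the operator $H+V$ is
symmetric and bounded below by $m$. By \cite[Theorem X.26]{ReSi75}, it therefore
suffices to show that $(H+V+1)C_0^\infty$ is dense in $L^2$. If $u\in L^2$ is
orthogonal to this space, then \eqref{eq:weak} holds with
$f=-(V+1)u\in L^1_{\loc}$. By \eqref{eq:goal} and $V\geq0$,
\[
 ((1+H_0)\varphi,|u|)\leq0\qquad\text{for } 0\leq\varphi\in C_0^\infty(\R^d).
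\]
Cutting off and mollifying extends this to all nonnegative
$\varphi\in W^{1,2}=D[H_0]$. The choice $\varphi=J_1^0|u|$ gives
$\|u\|^2\leq0$, so $u=0$. \qed

\section{Concluding Remarks}

$1^\circ$. \emph{Fractional powers.} The inequality
\[
 \re[(\sgn u)H^\alpha u]\geq H_0^\alpha|u|,\qquad 0<\alpha<1,
\]
for $u\in L^2$ with $H^\alpha u\in L^1_{\loc}$, is an intermediate step in
\cite{HILo17}. We did not need it, but the same proof gives it. Since
$\|H^\alpha v\|^2\leq\|Hv\|^2+\|v\|^2$ and $(1-\chi)R_sw=(1-\chi)(R_sw-w)$,
the proof of Lemma \ref{lem:limit} works with $H^\alpha$ in place of $H$ in
\eqref{eq:weak} and in $F$, the operator $R_s$ being unchanged. Kato's formula
\cite{K60} replaces \eqref{eq:scalar} by
\[
 \frac1{1+a^\alpha}=\int_0^\infty\frac{d\mu_\alpha(s)}{1+s^2a^2},\qquad
 d\mu_\alpha(s)=\frac2\pi\,
 \frac{\sin(\pi\alpha/2)\,s^{\alpha-1}\,ds}
      {1+2s^\alpha\cos(\pi\alpha/2)+s^{2\alpha}},
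\]
where $\mu_\alpha$ is again a probability measure. Section 3.1 then applies with
$J_t=(1+t^\alpha H^\alpha)^{-1}$, $J_t^0=(1+t^\alpha H_0^\alpha)^{-1}$ and the
denominator $t^\alpha$ in \eqref{eq:quot}.

\medskip
$2^\circ$. \emph{A local version.} If $u\in L^2(\R^d)$ and the distribution
$Hu$ is locally integrable only on an open set $\Omega$, then \eqref{eq:kato}
holds on $\Omega$. It suffices to take $\varphi$ and $\chi$ in
$C_0^\infty(\Omega)$, and $\delta$ small, in the proofs above.

\medskip
$3^\circ$. \emph{The zero set of $u$.} Inequality \eqref{eq:quot} uses only
$|w|\leq\varphi$ and $\overline wu=\varphi|u|$. We may therefore redefine
$w:=-\varphi\,\overline{\sgn f}$ on $\{u=0\}$. Under the hypotheses of
Theorem \ref{thm:kato}, this gives the sharper inequality
\[
 \re[(\sgn u)H_{A,m}u]-\mathbf 1_{\{u=0\}}\,|H_{A,m}u|\geq H_{0,m}|u|.
\]

\begin{thebibliography}{HeScUh77}

\bibitem[CFKiSi87]{CFKiSi87}
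H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger
Operators, with Application to Quantum Mechanics and Global Geometry},
Springer, 1987.

\bibitem[FLSei08]{FLSei08}
R. L. Frank, E. H. Lieb and R. Seiringer, Hardy--Lieb--Thirring inequalities
for fractional Schr\"odinger operators, \emph{J. Amer. Math. Soc.} \textbf{21}
(2008), 925--950.

\bibitem[HeScUh77]{HeScUh77}
H. Hess, R. Schrader and D. A. Uhlenbrock, Domination of semigroups and
generalization of Kato's inequality, \emph{Duke Math. J.} \textbf{44} (1977),
893--904.

\bibitem[HILo12]{HILo12}
F. Hiroshima, T. Ichinose and J. L\H{o}rinczi, Path integral representation for
Schr\"odinger operators with Bernstein functions of the Laplacian,
\emph{Rev. Math. Phys.} \textbf{24} (2012), 1250013.

\bibitem[HILo17]{HILo17}
F. Hiroshima, T. Ichinose and J. L\H{o}rinczi, Kato's inequality for magnetic
relativistic Schr\"odinger operators, \emph{Publ. Res. Inst. Math. Sci.}
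\textbf{53} (2017), 79--117; arXiv:1604.03933.

\bibitem[I89]{I89}
T. Ichinose, Essential selfadjointness of the Weyl quantized relativistic
Hamiltonian, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{51} (1989),
265--298.

\bibitem[I13]{I13}
T. Ichinose, Magnetic relativistic Schr\"odinger operators and imaginary-time
path integrals, in \emph{Mathematical Physics, Spectral Theory and Stochastic
Analysis}, Oper. Theory Adv. Appl. \textbf{232}, Birkh\"auser, 2013, 247--297;
arXiv:1403.5889.

\bibitem[ITs92]{ITs92}
T. Ichinose and T. Tsuchida, On Kato's inequality for the Weyl quantized
relativistic Hamiltonian, \emph{Manuscripta Math.} \textbf{76} (1992), 269--280.

\bibitem[K60]{K60}
T. Kato, Note on fractional powers of linear operators, \emph{Proc. Japan Acad.}
\textbf{36} (1960), 94--96.

\bibitem[K72]{K72}
T. Kato, Schr\"odinger operators with singular potentials,
\emph{Israel J. Math.} \textbf{13} (1972), 135--148.

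\bibitem[LeSm81]{LeSm81}
H. Leinfelder and C. G. Simader, Schr\"odinger operators with singular magnetic
vector potentials, \emph{Math. Z.} \textbf{176} (1981), 1--19.

\bibitem[ReSi75]{ReSi75}
M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II: Fourier
Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem[Si77]{Si77}
B. Simon, An abstract Kato's inequality for generators of positivity preserving
semigroups, \emph{Indiana Univ. Math. J.} \textbf{26} (1977), 1067--1073.

\bibitem[Si79a]{Si79a}
B. Simon, Maximal and minimal Schr\"odinger forms, \emph{J. Operator Theory}
\textbf{1} (1979), 37--47.

\bibitem[Si79b]{Si79b}
B. Simon, Kato's inequality and the comparison of semigroups,
\emph{J. Funct. Anal.} \textbf{32} (1979), 97--101.

\end{thebibliography}

\end{document}
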